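\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite,indentfirst}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.} }
\newcommand{\thatsall}{\hfill$\Box$\medskip}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}

\title{Global Classical Solutions to the Multi-Dimensional Compressible Quantum Navier--Stokes Equations with No-Slip Boundary Condition and Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible quantum Navier--Stokes (QNS) system with equal viscosity and capillarity constants, under the no-slip condition for the velocity and with a prescribed constant density on the wall. For initial data of arbitrary size, away from vacuum and without symmetry, we prove that there is a unique global classical solution in every smooth bounded planar domain for all $\gamma\ge1$, and in the three-dimensional periodic channel for $1\le\gamma<3$. In two dimensions the density is bounded above and below uniformly in time, and the solution converges to the unique state of rest with the same mass. A no-slip wall acts as a source for the effective velocity $v=u+\nabla\log\rho$, so the weighted estimates behind the existing large-data theory are not available. We use pointwise subsolutions to show that any unbounded growth of $v$ must occur on the wall. In two dimensions this is excluded by a Liouville theorem. In three dimensions, where the energy is supercritical, it is excluded by a monotonicity formula for the energy carried by the segments normal to the wall.
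\end{abstract}

\section{Introduction}

A viscous compressible fluid with quantum capillarity obeys the QNS system
\begin{equation}\label{qns}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)
=2\nu_0\dv(\rho D(u))+k_0^2\dv(\rho\nabla^2\log\rho).
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The pressure is $P(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma\ge1$, and $D(u)$ is the symmetric part of $\nabla u$. This is the Navier--Stokes--Korteweg system with viscosities $\mu(\rho)=\nu_0\rho$, $\lambda(\rho)=0$ and capillarity $k_0^2/\rho$. As in \cite{HMZ,HGL,LLZ}, we assume $\nu_0=k_0>0$. After rescaling time and velocity,
\begin{equation}\label{coef}
\nu_0=k_0=1.
\end{equation}

The fluid occupies a domain $\Omega$ of dimension $N=2$ or $3$, and starts from
\begin{equation}\label{ic}
(\rho,u)(x,0)=(\rho_0,u_0)(x),\qquad x\in\Omega.
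\end{equation}
It adheres to the wall, on which its density is a given positive constant. Dividing $\rho$ by this constant changes only $a$, so the boundary condition is
\begin{equation}\label{bc}
u=0,\qquad \rho=1\qquad\text{on }\partial\Omega.
\end{equation}

We write
\[
\phi=\log\rho,\qquad w=\nabla\phi,\qquad v=u+w.
\]
The field $v$ is the effective velocity of \cite{BDL,Jungel}. It turns \eqref{qns} into
\begin{equation}\label{eff}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho v)-\Delta\rho=0,\\
&v_t+(v-2w)\cdot\nabla v-\Delta v+P'(\rho)w=0.
\end{aligned}
\right.
\end{equation}
If $n$ is the outer unit normal, then \eqref{bc} and the continuity equation give
\begin{equation}\label{bcv}
v_{tan}=0,\qquad v\cdot n=\partial_n\rho,\qquad \dv u=0\qquad\text{on }\partial\Omega.
\end{equation}

Capillary stresses of this type go back to Korteweg and to Dunn--Serrin \cite{DS}. Bresch--Desjardins--Lin \cite{BDL} found the additional entropy estimate for viscosity proportional to the density. It underlies the theory of global weak solutions of \eqref{qns}, for which we refer to J\"ungel \cite{Jungel}, Antonelli--Spirito \cite{AS} and Lacroix-Violet--Vasseur \cite{LV}.

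Global regularity for large data in several dimensions is recent. Huang--Meng--Zhang \cite{HMZ} proved it on the torus under \eqref{coef}, for all $\gamma\ge1$ in two dimensions (2D) and for $\gamma<7/3$ in three dimensions (3D). Huang--Gu--Lei \cite{HGL} treated the whole space, and Gu--Huang--Lei \cite{GHL} allowed vacuum at infinity. Huang--Meng \cite{HM} reached $\gamma<11/4$ on the 3D torus. They also bounded the density from above uniformly in time, and left the uniform lower bound as a question.

For domains with boundary, Kotschote \cite{Kot} constructed local strong solutions of Korteweg systems. The work closest to ours is that of Li--L\"u--Zhou \cite{LLZ}. They proved global regularity for \eqref{qns}--\eqref{coef} in convex bounded domains, with $\gamma<3$ in 3D, under the conditions
\[
u\cdot n=0,\qquad \operatorname{curl}u\times n=0,\qquad\partial_n\rho=0 .
\]
This particular slip condition is inherited by $v$, and convexity gives the boundary terms in the estimates for $\int\rho|v|^p\,dx$ a good sign.

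At a no-slip wall this structure is lost. By \eqref{bcv}, the boundary value of $v$ is a derivative of the unknown density. Already for $p=2$ one meets the term $\int_{\partial\Omega}v\cdot\partial_nv\,dS$, which has no sign, so even the Bresch--Desjardins entropy estimate is not at hand. The aim of this paper is to prove global regularity for large data in spite of this. To our knowledge, no such result was known for the multi-dimensional QNS system with the no-slip condition.

We set $\T=\R/\mathbb Z$ and $\Omega_T=\overline\Omega\times[0,T]$. For $z_0=(x_0,t_0)$, let
\[
Q_r(z_0)=(\overline\Omega\cap B_r(x_0))\times(t_0-r^2,t_0].
\]
The norm of the parabolic H\"older space $C^{s,s/2}(Q)$ is denoted by $|\cdot|_{s,Q}$ or $|\cdot|_s$. The exponent $\alpha\in(0,1)$ is fixed throughout. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{coef} and one of the following:
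\begin{equation}\label{cases}
\left\{
\begin{aligned}
&N=2,\quad \Omega\subset\R^2\text{ is a smooth bounded domain},\quad \gamma\in[1,\infty);\\
&N=3,\quad \Omega=\T^2\times(0,1),\quad \gamma\in[1,3).
\end{aligned}
\right.
\end{equation}
Let $\rho_0\in C^{3+\alpha}(\overline\Omega)$ be positive, let $u_0\in C^{2+\alpha}(\overline\Omega)$, and suppose that on $\partial\Omega$
\begin{equation}\label{comp}
\rho_0=1,\quad u_0=0,\quad \dv u_0=0,\quad
\dv\bigl(2\rho_0D(u_0)+\rho_0\nabla^2\log\rho_0\bigr)=\nabla P(\rho_0).
\end{equation}
Then \eqref{qns}--\eqref{bc} has a unique global solution such that, for every $T<\infty$,
\begin{equation}\label{class}
\min_{\Omega_T}\rho>0,\qquad
\rho\in C^{3+\alpha,\frac{3+\alpha}2}(\Omega_T),\qquad
u\in C^{2+\alpha,\frac{2+\alpha}2}(\Omega_T).
\end{equation}
If $N=2$, then in addition $C^{-1}\le\rho\le C$ on $\overline\Omega\times[0,\infty)$ for some constant $C$, and
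\begin{equation}\label{conv}
\lim_{t\to\infty}\left(\|\rho(t)-\rho_s\|_{C^3(\overline\Omega)}+\|u(t)\|_{C^2(\overline\Omega)}\right)=0.
\end{equation}
Here $(\rho_s,0)$ is the unique stationary solution of \eqref{qns}, \eqref{bc} with $\rho_s>0$ and $\int_\Omega\rho_s\,dx=\int_\Omega\rho_0\,dx$.
\end{theorem}

\begin{remark}
Prescribing the density on the solid is one of the wall laws of diffuse-interface theory; see Pismen--Pomeau \cite{PP}. A density that is constant along the wall also accompanies the no-slip condition in the work of Bresch--Desjardins--G\'erard-Varet \cite{BDG} on density-dependent viscosities. The conditions \eqref{comp} are necessary for \eqref{class}. They hold, for instance, when $(\rho_0-1,u_0)$ has compact support in $\Omega$.
\end{remark}

\begin{remark}
The planar domain need not be convex or simply connected. The range of $\gamma$ in \eqref{cases} is the full range obtained in \cite{LLZ} for slip walls. For $\gamma\ge3$ in the channel, the proof shows that the solution continues as long as the density is bounded above; see Remark~\ref{anygamma}.
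\end{remark}

\begin{remark}
We do not treat curved walls in 3D. Flatness is used in Propositions~\ref{line} and~\ref{tang}. Nor do we treat the no-slip condition combined with $\partial_n\rho=0$, since our proof uses the positivity of the density on the wall.
\end{remark}

We now describe the proof. Let $A$ be the maximum of $|v|$ up to time $T$. We estimate everything in terms of $A$, accepting losses of arbitrarily small powers $A^\varepsilon$, and bound $A$ only at the end.

First, we show that $\rho\le C_\varepsilon A^\varepsilon$. In 2D this follows from the energy. In 3D we write $v=(v',v_3)$ and consider
\[
E_1(x',t)=\frac12\int_0^1\rho\left(u_3^2+w_3^2+|v'|^2\right)dx_3 .
\]
This is the physical energy in the normal direction and the Bresch--Desjardins entropy in the tangential directions. It produces no boundary terms, and it satisfies a parabolic inequality on the two-dimensional torus. We test this inequality with a power of the backward heat kernel, in the spirit of Struwe's monotonicity formula \cite{Struwe}. The result is that $\int\rho|v|^2dx$ over a ball of radius $1/A$ is at most $C_\varepsilon A^{-2+\varepsilon}$. The scale-invariant size of this integral is $A^{-1}$, while the energy bounds it only by a constant. Two ingredients of this step are adapted from earlier work. The exponential moment of $v'$ is a version of the $\sqrt p$ bound on weighted $L^p$ norms in \cite{HMZ}, and the use of an $L^2(0,T;L^\infty)$ bound for $\rho$ to reach $\gamma<3$ follows \cite{LLZ}.

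Next, we apply the maximum principle to combinations of $\log\rho$ and $v$. Arguments of this kind were used in the whole space in \cite{GHL}. Here they give $\rho\ge e^{-CA}$, and they show that $|v|\ge A/2$ somewhere on the wall when $A$ is large. In 2D a pointwise virial identity for $\log\rho-\frac12x\cdot v$ makes this step uniform in time.

Finally, we rescale by the factor $A$ around such a wall point, as is done for the Navier--Stokes equations in \cite{KNSS}. If $A\to\infty$, we obtain a nontrivial limit in a half-space. In 3D this contradicts the monotonicity formula. In 2D the limit has finite energy and no dissipation, and we show that it must be constant.

Section 2 collects the linear estimates that we need. Sections 3 and 4 bound the density from above and below in terms of $A$. Section 5 gives scale-invariant high-order estimates, and Section 6 concludes the proof.

\section{Preliminaries}

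We fix a small radius $r_0\in(0,1/2)$, depending only on $\Omega$, such that in any ball of radius $r_0$ the boundary is either absent or a graph of small slope. The first lemma is the De Giorgi--Nash--Moser theory in scaled form; see \cite[Chapter III, \S\S8 and 10]{LSU} and \cite[Chapter VI]{Lieb}.

\begin{lemma}\label{moser}
Let $0<r\le r_0$ and $z_0\in\Omega_T$. Let $b$ be a vector field with $|b|\le1/r$, and let $f\ge0$ be a classical solution of
\begin{equation}\label{sub}
f_t-\Delta f+\dv(bf)\le0\qquad\text{in }\Omega_T.
\end{equation}
There are $C>0$ and $\beta\in(0,1)$, depending only on $\Omega$, with the following properties.

{\rm(i)} If $f\le m$ on $\partial\Omega\times[0,T]$ and at $t=0$, then
\[
f(z_0)\le Cm+Cr^{-N-2}\int_{Q_r(z_0)\cap\Omega_T}f\,dxdt.
\]

{\rm(ii)} If equality holds in \eqref{sub}, $f=1$ on $\partial\Omega\times[0,T]$ and $t_0\ge r^2$, then in $Q_{r/2}(z_0)$
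\[
|f(x,t)-f(y,s)|\le C\left(\frac{|x-y|+|t-s|^{1/2}}r\right)^\beta\sup_{Q_r(z_0)}f.
\]
\end{lemma}

The principal part of our problem is the linear system
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\varphi_t-\Delta\varphi+\dv U=g,\qquad U_t-\Delta U=F&&\text{in }\Omega_T,\\
&\varphi=0,\qquad U-\nabla\varphi=0&&\text{on }\partial\Omega\times[0,T],\\
&(\varphi,U)=(\varphi_0,U_0)&&\text{at }t=0.
\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{schauder}
Let $0<T\le1$. Suppose that the right-hand side of \eqref{sch} is finite, and that the boundary conditions and their first time derivatives are compatible with the data at $t=0$. Then \eqref{lin} has a unique solution with
\begin{equation}\label{sch}
|\varphi|_{3+\alpha}+|U|_{2+\alpha}\le C\left(|g|_{1+\alpha}+|F|_\alpha+\|\varphi_0\|_{C^{3+\alpha}}+\|U_0\|_{C^{2+\alpha}}\right),
\end{equation}
where $C$ depends only on $\Omega$ and $\alpha$.
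\end{lemma}
\pf
This is Solonnikov's theorem on parabolic systems of general form \cite[Theorem 4.9]{Sol}; see also \cite[Chapter VII, Theorem 10.1]{LSU}. We check its two structural hypotheses. Give the unknowns $\varphi,U$ the weights $3,2$, the two equations the weights $-1,0$, and the two boundary conditions the weights $-3,-2$. The symbol is triangular with determinant $(s+|\xi|^2)^{N+1}$, so the system is parabolic.

For the complementing condition, take the half-space $x_N>0$, a tangential frequency $\xi'$, and $\operatorname{Re}s\ge-|\xi'|^2/2$ with $(s,\xi')\ne0$. Let $\omega=(s+|\xi'|^2)^{1/2}$ with $\operatorname{Re}\omega>0$. A decaying solution of the homogeneous problem has $U=ce^{-\omega x_N}$. Since $\varphi(0)=0$, the tangential components of $c$ vanish. The first equation then gives $\varphi=\frac12c_Nx_Ne^{-\omega x_N}$. The remaining boundary condition reads $c_N-\frac12c_N=0$. Hence the solution is zero, as required.
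\thatsall

We also use the interpolation and product inequalities
\begin{equation}\label{interp}
|f|_{(1-\theta)s_0+\theta s_1}\le C|f|_{s_0}^{1-\theta}|f|_{s_1}^\theta,\qquad
|fg|_s\le C\left(|f|_0|g|_s+|f|_s|g|_0\right),
\end{equation}
and the following iteration lemma \cite[Chapter V, Lemma 3.1]{Gia}.

\begin{lemma}\label{iter}
Let $X\ge0$ be bounded on $[\frac14,\frac12]$. Suppose that $X(\sigma)\le\frac12X(\sigma')+C_0(\sigma'-\sigma)^{-m}$ whenever $\frac14\le\sigma<\sigma'\le\frac12$. Then $X(\frac14)\le C(m)C_0$.
\end{lemma}

\section{Upper bound for the density}

In the variables $(\phi,v)$, the problem \eqref{qns}--\eqref{bc} is \eqref{lin} with
\begin{equation}\label{nonlin}
g=|\nabla\phi|^2-v\cdot\nabla\phi,\qquad F=-(v-2\nabla\phi)\cdot\nabla v-P'(e^\phi)\nabla\phi,
\end{equation}
and \eqref{comp} is its compatibility condition. The map $(\phi,v)\mapsto(g,F)$ is locally Lipschitz from the norm $|\phi|_{2+\alpha}+|v|_{1+\alpha}$ to the norm $|g|_{1+\alpha}+|F|_\alpha$. The former is one order weaker than the left-hand side of \eqref{sch}. Thus Lemma~\ref{schauder} and the contraction principle on a short time interval give local existence.

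\begin{lemma}\label{local}
Under the assumptions of Theorem~\ref{main}, there is a maximal time $T^*\in(0,\infty]$ such that \eqref{qns}--\eqref{bc} has a unique solution satisfying \eqref{class} for all $T<T^*$.
\end{lemma}

In this section and the next, $T<T^*$, and $A\ge\max\{3,1/r_0\}$ is any number such that
\begin{equation}\label{defA}
|v|\le A\qquad\text{on }\Omega_T.
\end{equation}
We put
\[
r=\frac1A,\qquad \bar\rho(t)=\max_{\overline\Omega}\rho(\cdot,t)\ge1,\qquad R=\max_{0\le t\le T}\bar\rho(t).
\]
Constants may depend on $\Omega$, $a$, $\gamma$ and the initial data, but not on $A$ or $T$. If $N=3$, we assume that $T^*<\infty$ and let them depend on $T^*$ as well. We write
\[
X\lessapprox Y\qquad\text{if}\quad X\le C_\varepsilon A^\varepsilon Y\quad\text{for every }\varepsilon>0.
\]

With $\dot f=f_t+u\cdot\nabla f$, the gradient of the continuity equation and the momentum equation read
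\begin{equation}\label{mat}
\begin{aligned}
\rho\dot w_i&=-\dv(\rho\,\partial_iu),\\
\rho\dot u_i&=\dv(\rho\nabla v_i)+\dv(\rho\,\partial_iu)-\partial_iP,\\
\rho\dot v_i&=\dv(\rho\nabla v_i)-\partial_iP,
\end{aligned}
\end{equation}
the third line being the sum of the first two. Let $H\ge0$ be defined by $H''(\rho)=P'(\rho)/\rho$ and $H(1)=H'(1)=0$, so that
\begin{equation}\label{H}
\frac d{dt}\int_\Omega H(\rho)\,dx=-\int_\Omega P\dv u\,dx.
\end{equation}

We begin with the basic energy estimate.

\begin{proposition}\label{energy}
The mass is conserved, and
\begin{equation}\label{en}
\sup_{0\le t<T^*}\int_\Omega\left(\rho|u|^2+\rho|w|^2+H(\rho)\right)dx+\int_0^{T^*}\!\!\int_\Omega\rho|D(u)|^2\,dxdt\le C.
\end{equation}
In particular, $\sqrt\rho$ is bounded in $L^\infty(0,T^*;H^1)$.
\end{proposition}
\pf
The mass is conserved because $u=0$ on the wall. There we also have $\partial_iu=n_i\partial_nu$, and hence $n\cdot\partial_iu=n_i\dv u=0$ by \eqref{bcv}. Multiplying \eqref{mat}$_1$ by $w_i$ and \eqref{mat}$_2$ by $u_i$, we therefore get, with no boundary terms,
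\[
\frac d{dt}\int_\Omega\frac12\rho|w|^2dx=\int_\Omega\rho\nabla^2\phi:\nabla u\,dx
\]
and
\[
\frac d{dt}\int_\Omega\Bigl(\frac12\rho|u|^2+H\Bigr)dx=-2\int_\Omega\rho|D(u)|^2dx-\int_\Omega\rho\nabla^2\phi:\nabla u\,dx .
\]
Adding the two identities proves \eqref{en}.
\thatsall

From here until Proposition~\ref{upper} we take $N=3$. A prime refers to the first two components or variables, and $B'_r$ is a disk in $\T^2$. For $K\ge1$ set
\[
e_K=\frac12\rho\left(u_3^2+w_3^2+K|v'|^2\right),\qquad
E_K=\int_0^1e_K\,dx_3,\qquad M=\int_0^1\rho\,dx_3 .
\]
The next inequality is the key to the three-dimensional case.

\begin{proposition}\label{line}
On $\T^2\times[0,T]$,
\begin{equation}\label{lineq}
\begin{aligned}
&\partial_tE_K-\Delta'E_K+\dv'\int_0^1\Bigl[(e_K+KP)v'-\rho(u_3-w_3)\partial_3v'\Bigr]dx_3\\
&\quad+\int_0^1\rho\Bigl(2|\partial_3u_3|^2+\bigl(K-\tfrac12\bigr)|\nabla v'|^2\Bigr)dx_3
\le\int_0^1P\left(\partial_3u_3+K\dv'v'\right)dx_3 .
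\end{aligned}
\end{equation}
\end{proposition}
\pf
Let $\mathcal Th=\rho\dot h-\dv'(\rho\nabla'h)$. Since $\rho u'=\rho v'-\nabla'\rho$,
\begin{equation}\label{Tcons}
\mathcal Th=(\rho h)_t+\partial_3(\rho hu_3)+\dv'(\rho hv')-\Delta'(\rho h).
\end{equation}
Using $\partial_3u'=\partial_3v'-\nabla'w_3$ in \eqref{mat}, we find
\[
\begin{aligned}
\mathcal Tw_3&=-\partial_3(\rho\,\partial_3u_3)-\dv'(\rho\,\partial_3v'),\\
\mathcal Tu_3&=\partial_3\bigl(\rho(2\partial_3u_3+\partial_3w_3)\bigr)+\dv'(\rho\,\partial_3v')-\partial_3P,\\
\mathcal Tv'&=\partial_3(\rho\,\partial_3v')-\nabla'P .
\end{aligned}
\]
Multiply these equations by $w_3$, $u_3$ and $Kv'$, use $\mathcal T(h^2/2)=h\mathcal Th-\rho|\nabla'h|^2$ and \eqref{Tcons}, and integrate by parts in $x_3$. Every boundary term contains a factor $u_3$, $\partial_3u_3$ or $v'$. These all vanish on the wall, by \eqref{bc} and \eqref{bcv}. The two terms $\rho\,\partial_3u_3\partial_3w_3$ cancel. We obtain \eqref{lineq} as an equality, with the dissipation integrand replaced by
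\[
\rho\Bigl(2|\partial_3u_3|^2+K|\nabla v'|^2+|\nabla'u_3|^2+|\nabla'w_3|^2+\nabla'(u_3-w_3)\cdot\partial_3v'\Bigr).
\]
It remains to note that
$|\nabla'(u_3-w_3)\cdot\partial_3v'|\le|\nabla'u_3|^2+|\nabla'w_3|^2+\frac12|\partial_3v'|^2$.
\thatsall

A first consequence is better integrability of the density.

\begin{corollary}\label{integ}
For every $1\le q<\infty$,
\begin{equation}\label{Lq}
\sup_{0\le t\le T}\|M\|_{L^q(\T^2)}+\int_0^T\|\rho\|_{L^q(\Omega)}^2\,dt\le C_q.
\end{equation}
Moreover,
\begin{equation}\label{S}
R\le CA,\qquad S:=1+\int_0^T\bar\rho^{\,2\gamma-2}\,dt\lessapprox R^{2(\gamma-2)_+}.
\end{equation}
\end{corollary}
\pf
Since $|\nabla'\sqrt M|^2\le\int_0^1|\nabla'\sqrt\rho|^2dx_3$, the function $\sqrt M$ is bounded in $H^1(\T^2)$. This gives the bound for $M$.

By \eqref{H},
\[
\int_\Omega P(\partial_3u_3+\dv'v')\,dx=\int_\Omega P\dv u\,dx-\int_\Omega P'\rho|w'|^2dx\le-\frac d{dt}\int_\Omega H\,dx .
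\]
Integrating \eqref{lineq} with $K=1$ thus yields $\int_{\Omega_T}\rho|\nabla v'|^2dxdt\le C$. The matrix $\nabla'w'$ is the symmetric part of $\nabla'v'-\nabla'u'$, so \eqref{en} gives $\int_{\Omega_T}\rho|\nabla'w'|^2dxdt\le C$. Furthermore,
\[
\int_\Omega\rho|w'|^4dx=-\int_\Omega\rho\dv'(|w'|^2w')\,dx\le4\int_\Omega\rho|w'|^2|\nabla'w'|\,dx ,
\]
and therefore $\int_{\Omega_T}\rho|w'|^4dxdt\le C$. As $\Delta'\sqrt\rho=\sqrt\rho\,(\frac12\dv'w'+\frac14|w'|^2)$, we conclude that $\Delta'\sqrt\rho$ is bounded in $L^2(\Omega_T)$.

Now $\sqrt\rho=1$ at $x_3=0$. Hence, at each height $x_3$, we have $\int_{\T^2}\rho\,dx'\le C$ and
\[
\int_{\T^2}|\nabla'\sqrt\rho|^2dx'=-2\int_0^{x_3}\!\!\int_{\T^2}\Delta'\sqrt\rho\;\partial_3\sqrt\rho\le C\|\Delta'\sqrt\rho\|_{L^2(\Omega)} .
\]
The Sobolev inequality on $\T^2$ gives $\|\rho\|_{L^q(\Omega)}\le C_q(1+\|\Delta'\sqrt\rho\|_{L^2(\Omega)})$, which proves \eqref{Lq}.

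Lemma~\ref{moser}(i), applied to \eqref{eff}$_1$, shows that
\[
\bar\rho(t)\le C+CA^{3/q}\,r^{-2}\int_{(t-r^2)_+}^t\|\rho(s)\|_{L^q}\,ds .
\]
For $q=3$, the energy estimate gives $R\le CA$. For large $q$, \eqref{Lq} and Young's convolution inequality give $\int_0^T\bar\rho^{\,2}dt\lessapprox1$. Since $\bar\rho^{\,2\gamma-2}\le R^{2(\gamma-2)_+}\bar\rho^{\,2}$, \eqref{S} follows.
\thatsall

Next we show that the tangential part of $v$ is controlled by $S$, except on a set that carries almost no energy.

\begin{proposition}\label{tang}
There is $C\ge1$ such that
\begin{equation}\label{V}
|v'|\le V:=C\sqrt S\log A\qquad\text{on }\Omega_T\cap\{\rho\ge A^{-6}\},
\end{equation}
and
\begin{equation}\label{light}
\int_{\Omega_T\cap\{\rho<A^{-6}\}}\rho\left(|v|^2+|w|^2\right)dxdt\le CA^{-4}.
\end{equation}
\end{proposition}
\pf
Let $k=S^{-1/2}\le1$, $i\in\{1,2\}$ and $f=\rho\cosh(kv_i)$. For every function $h$,
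\[
(\rho h)_t-\Delta(\rho h)+\dv(\rho hv)=\rho\dot h-\dv(\rho\nabla h).
\]
Hence \eqref{mat}$_3$ gives, with no summation over $i$,
\[
\begin{aligned}
f_t-\Delta f+\dv(fv)+\partial_i\bigl(kP\sinh(kv_i)\bigr)
&=k^2\cosh(kv_i)\left(P\partial_iv_i-\rho|\nabla v_i|^2\right)\\
&\le c(t)f,
\end{aligned}
\]
where $c(t)=\frac14k^2a^2\bar\rho^{\,2\gamma-2}$ and $\int_0^Tc\,dt\le a^2/4$. On the wall $v_i=0$, so $f=1$ and $fv_3-\partial_3f=\rho u_3=0$ there. By Gronwall's inequality, $\int_\Omega f\,dx\le C$.

The function $f\exp(-\int_0^tc)$ satisfies \eqref{sub} with
\[
b=v+ka\rho^{\gamma-1}\tanh(kv_i)\,\mathbf e_i ,
\]
where $\mathbf e_i$ is the $i$th coordinate vector. Since $R\le CA$ and $\gamma<3$, we have $|b|\le CA^2$. Lemma~\ref{moser}(i) with radius $(CA^2)^{-1}$ now gives $f\le CA^6$. Thus $\cosh(kv_i)\le CA^{12}$ where $\rho\ge A^{-6}$, which proves \eqref{V}.

For \eqref{light}, put $\eta=A^{-6}$. Let $\Phi(s)=s\log(s/\eta)-s+\eta$ for $s<\eta$, and $\Phi(s)=0$ otherwise. Then $0\le\Phi\le\eta$, and $\Phi'(\rho)$ vanishes near the wall. Testing \eqref{eff}$_1$ with $\Phi'(\rho)$, we get
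\[
\frac d{dt}\int_\Omega\Phi(\rho)\,dx+\int_{\{\rho<\eta\}}\rho|w|^2dx=\int_{\{\rho<\eta\}}\rho v\cdot w\,dx
\le\frac12\int_{\{\rho<\eta\}}\rho|w|^2dx+\frac12\eta A^2 .
\]
Integration in time bounds the term with $w$ in \eqref{light}. The term with $v$ is at most $T\eta A^2$.
\thatsall

We can now prove the monotonicity estimate.

\begin{proposition}\label{mono}
Uniformly in $x_0'\in\T^2$ and $t_0\in[0,T]$,
\begin{equation}\label{morrey}
r^{-2}\int_{B'_r(x_0')}E_1(x',t_0)\,dx'\lessapprox S.
\end{equation}
\end{proposition}
\pf
Fix $\delta\in(0,1)$, and set
\[
\theta=\frac1{1+\delta},\qquad K=2+\frac3\delta,\qquad t_1=(t_0-V^{-2})_+ .
\]
Let $\mathcal G(x',s)$ be the heat kernel of $\T^2$. For $t_1\le t\le t_0$ define
\[
\psi(x',t)=\mathcal G(x'-x_0',s)^\theta,\qquad s=t_0-t+r^2\in[r^2,2].
\]
Then
\begin{equation}\label{psi}
\psi_t+\Delta'\psi=-\delta\frac{|\nabla'\psi|^2}\psi,\qquad
\|\psi\|_{L^{1/\theta}(\T^2)}=1,\qquad \psi\le Cs^{-\theta},\qquad|\nabla'\psi|\le C_\delta A^3 .
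\end{equation}
For the last bound, write $\mathcal G$ as a periodized Gaussian. H\"older's inequality in the sum gives $|\nabla'\mathcal G|\le C_\delta s^{-1/2-\theta}\mathcal G^{1-\theta}$.

Multiplying \eqref{lineq} by $\psi$ and integrating, we obtain
\begin{equation}\label{test}
\begin{aligned}
&\frac d{dt}\int_\Omega e_K\psi\,dx+\delta\int_\Omega e_K\frac{|\nabla'\psi|^2}\psi\,dx
+\int_\Omega\rho\Bigl(2|\partial_3u_3|^2+\bigl(K-\tfrac12\bigr)|\nabla v'|^2\Bigr)\psi\,dx\\
&\le\int_\Omega\Bigl[(e_K+KP)v'-\rho(u_3-w_3)\partial_3v'\Bigr]\cdot\nabla'\psi\,dx
+\int_\Omega P(\partial_3u_3+K\dv'v')\psi\,dx .
\end{aligned}
\end{equation}
We have $\rho(u_3-w_3)^2\le4e_K$ and $\rho|v'|^2\le2e_K$. Young's inequality, \eqref{V} and \eqref{psi} therefore give the pointwise bounds
\[
\begin{aligned}
\rho|u_3-w_3||\partial_3v'||\nabla'\psi|&\le\frac\delta3e_K\frac{|\nabla'\psi|^2}\psi+\frac3\delta\rho|\nabla v'|^2\psi,\\
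e_K|v'||\nabla'\psi|&\le\frac\delta3e_K\frac{|\nabla'\psi|^2}\psi+C_\delta V^2e_K\psi+C_\delta A^4e_K\mathbf 1_{\{\rho<A^{-6}\}},\\
KP|v'||\nabla'\psi|&\le\frac\delta3e_K\frac{|\nabla'\psi|^2}\psi+C_\delta\frac{P^2}\rho\psi,\\
P|\partial_3u_3+K\dv'v'|\psi&\le\rho\left(|\partial_3u_3|^2+|\nabla v'|^2\right)\psi+C_\delta\frac{P^2}\rho\psi .
\end{aligned}
\]
Since $K-\frac12\ge1+\frac3\delta$, the terms with $|\nabla'\psi|^2$, $|\nabla v'|^2$ and $|\partial_3u_3|^2$ are absorbed by the left-hand side of \eqref{test}. By \eqref{Lq} and \eqref{psi},
\[
\int_\Omega\frac{P^2}\rho\psi\,dx\le a^2\bar\rho^{\,2\gamma-2}\|M\|_{L^{1/(1-\theta)}(\T^2)}\le C_\delta\bar\rho^{\,2\gamma-2}.
\]
Consequently, $Y(t)=\int_\Omega e_K\psi\,dx$ satisfies
\[
\frac{dY}{dt}\le C_\delta V^2Y+C_\delta\bar\rho^{\,2\gamma-2}+C_\delta A^4\int_{\{\rho<A^{-6}\}}e_K\,dx .
\]

If $t_1>0$, then $\psi(\cdot,t_1)\le CV^2$, and \eqref{en} gives $Y(t_1)\le C_\delta V^2$. If $t_1=0$, then $Y(t_1)\le C_\delta$ because $e_K(\cdot,0)$ is bounded. As $V^2(t_0-t_1)\le1$, Gronwall's inequality and \eqref{light} yield
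\[
Y(t_0)\le C_\delta(V^2+S)\le C_\delta S\log^2A .
\]
Finally, $e_1\le e_K$, and $\psi(\cdot,t_0)\ge C^{-1}r^{-2\theta}$ on $B_r'(x_0')$. The left-hand side of \eqref{morrey} is therefore at most $C_\delta A^{2\delta}S\log^2A$. Since $\delta$ is arbitrary, the proof is complete.
\thatsall

We conclude with the upper bound in both dimensions.

\begin{proposition}\label{upper}
In both cases of \eqref{cases}, $R\lessapprox1$. If $N=3$, then also
\begin{equation}\label{subcrit}
\sup_{x_0'\in\T^2,\ 0\le t\le T}\ \int_{B_r'(x_0')\times(0,1)}\rho\left(|v|^2+w_3^2\right)dx\lessapprox A^{-2}.
\end{equation}
\end{proposition}
\pf
If $N=2$, then $\rho$ is bounded in $L^\infty(0,T^*;L^q)$ for every $q<\infty$, by Proposition~\ref{energy}. Lemma~\ref{moser}(i) gives $R\le C_qA^{2/q}$.

If $N=3$, integration from the wall gives
\[
\rho\le1+\int_0^1\rho|w_3|\,dx_3\le1+(2ME_1)^{1/2}.
\]
By \eqref{Lq}, $r^{-2}\int_{B'_r}M\,dx'\lessapprox1$. Lemma~\ref{moser}(i), the Cauchy--Schwarz inequality, \eqref{morrey} and \eqref{S} now yield
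\[
R\lessapprox S^{1/2}\lessapprox R^{(\gamma-2)_+}.
\]
Since $\gamma<3$, it follows that $R\lessapprox1$ and $S\lessapprox1$. Then \eqref{subcrit} follows from \eqref{morrey}, because $\rho(|v|^2+w_3^2)\le6e_1$.
\thatsall

\begin{remark}\label{anygamma}
The restriction $\gamma<3$ is used only to bound $b$ in Proposition~\ref{tang} and to bound $R$ and $S$ above. If $R$ is known to be bounded, both steps hold for every $\gamma\ge1$, and so does the rest of the proof.
\end{remark}

\section{Positive lower bound for the density ($N=2,3$)}

By Proposition~\ref{upper}, there is $A_0\ge\max\{3,1/r_0\}$ such that
\begin{equation}\label{Psmall}
R+\max_{\Omega_T}P'(\rho)\le A^{1/4}\qquad\text{whenever }A\ge A_0 .
\end{equation}
Let $L=\partial_t+(v-2w)\cdot\nabla-\Delta$. From \eqref{eff} we obtain
\begin{equation}\label{L}
L\phi=-|w|^2-\dv v,\qquad Lv=-P'w,\qquad L\frac{|v|^2}2=-|\nabla v|^2-P'v\cdot w .
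\end{equation}
If a function $G$ attains its maximum over $\Omega_T$ at a point of $\Omega\times(0,T]$, then $\nabla G=0$ and $LG\ge0$ at that point. We call such a maximum interior.

\begin{proposition}\label{lower}
There is $C_1\ge1$ such that $\rho\ge e^{-C_1A}$ on $\Omega_T$ whenever $A\ge A_0$.
\end{proposition}
\pf
Set $\sigma=1/(4A^2)$, $\lambda=4A$ and
\[
G=-\phi+\frac\sigma2|v|^2-\lambda x_N .
\]
With $\xi=w+\lambda\mathbf e_N$, \eqref{L} gives
\[
LG=|\xi|^2-\lambda^2+\dv v-\sigma|\nabla v|^2-\sigma P'v\cdot w-\lambda v_N .
\]
At an interior maximum $\xi=\frac\sigma2\nabla|v|^2$, so $|\xi|^2\le\frac\sigma4|\nabla v|^2$. Moreover,
\[
\dv v\le\frac\sigma2|\nabla v|^2+2NA^2,\qquad
\sigma P'|v||w|\le|w|\le|\xi|^2+1+\lambda ,
\]
where we used \eqref{Psmall}. At that point, therefore,
\[
LG\le-\lambda^2+2NA^2+1+\lambda+\lambda A<0,
\]
which is impossible. So the maximum is attained on the wall or at $t=0$, where $|\phi|\le\|\log\rho_0\|_{L^\infty}$. Since $x_N$ is bounded, $-\phi\le C_1A$.
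\thatsall

With this lower bound, a large value of $v$ can be traced to the wall.

\begin{proposition}\label{wall}
There is $A_1\ge A_0$ such that, if $A=\max_{\Omega_T}|v|\ge A_1$, then
\[
\max_{\partial\Omega\times[0,T]}|v|\ge\frac A2 .
\]
\end{proposition}
\pf
Let $A_\partial$ be the larger of $\|v(0)\|_{L^\infty}$ and $\max_{\partial\Omega\times[0,T]}|v|$. It is enough to prove that $A_\partial\ge A/2$ for large $A$. Choose $z_*\in\Omega_T$ with $|v(z_*)|=A$.

\medskip\noindent{\bf Case $N=2$.}
Let $d=\max_{\overline\Omega}|x|$, $k=7d+4C_1$, $\mathbf e=v(z_*)/A$, and
\[
G=\phi+\Bigl(k\mathbf e-\frac x2\Bigr)\cdot v .
\]
We have $L(x\cdot v)=x\cdot Lv+v\cdot(v-2w)-2\dv v$. The terms $\dv v$ thus cancel in $LG$, and we obtain the pointwise virial identity
\[
LG=-\frac12\left(|u|^2+|w|^2\right)-P'\Bigl(k\mathbf e-\frac x2\Bigr)\cdot w .
\]
Since $\frac12(|u|^2+|w|^2)\ge\frac18|v|^2+\frac14|w|^2$, it follows from \eqref{Psmall} that
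\[
LG\le-\frac18|v|^2+(k+d)^2A^{1/2}.
\]
At an interior maximum, therefore, $|v|\le3(k+d)A^{1/4}$. Wherever the maximum is attained,
\[
\max_{\Omega_T}G\le(k+d)A_\partial+CA^{1/4}.
\]
On the other hand, Proposition~\ref{lower} gives $G(z_*)\ge(k-d-C_1)A=\frac34(k+d)A$. Hence $A_\partial\ge\frac34A-CA^{1/4}$, with $C$ independent of $T$.

\medskip\noindent{\bf Case $N=3$.}
Let $k=8(C_1+T^*)$ and $G=\phi+\frac k{2A}|v|^2$. By \eqref{L} and \eqref{Psmall},
\[
LG=-|w|^2-\dv v-\frac kA|\nabla v|^2-\frac kAP'v\cdot w\le\frac{3A}{4k}+\frac{k^2}4A^{1/2}.
\]
The maximum principle and Proposition~\ref{lower} yield
\[
\frac k2A-C_1A\le G(z_*)\le\frac k{2A}A_\partial^2+T^*A+CA^{1/2}.
\]
By the choice of $k$, $A_\partial^2\ge\frac34A^2-CA^{3/2}$. This completes the proof.
\thatsall

\section{High-order estimates ($N=2,3$)}

The following local estimate is used both in the rescaling argument and in the continuation of the solution. In this section $r$ is an arbitrary radius.

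\begin{proposition}\label{reg}
Let $0<r\le r_0$, $x_0\in\overline\Omega$ and $r^2\le t_0<T^*$. Suppose that $|\phi|\le\Lambda$ and $|v|\le1/r$ in $Q_r(z_0)$. Define
\[
\tilde\phi(y,s)=\phi(x_0+ry,t_0+r^2s),\qquad\tilde v(y,s)=r\,v(x_0+ry,t_0+r^2s),
\]
and let $\tilde Q_\sigma$ be the set of $(y,s)$ corresponding to $Q_{\sigma r}(z_0)$. Then
\[
|\tilde\phi|_{3+\alpha,\tilde Q_{1/4}}+|\tilde v|_{2+\alpha,\tilde Q_{1/4}}\le C,
\]
where $C$ depends only on $\Lambda$, $\Omega$, $\alpha$, $a$ and $\gamma$.
\end{proposition}
\pf
The pair $(\tilde\phi,\tilde v)$ satisfies the equations and boundary conditions in \eqref{lin} on the dilated domain, with $(g,F)$ given by \eqref{nonlin} and $P$ replaced by $r^2P$. Lemma~\ref{moser}(ii), applied to $\rho$, gives $|\tilde\phi|_{\beta,\tilde Q_{1/2}}\le C$. For $\frac14\le\sigma\le\frac12$ put
\[
X(\sigma)=1+|\tilde\phi|_{3+\alpha,\tilde Q_\sigma}+|\tilde v|_{2+\alpha,\tilde Q_\sigma}<\infty .
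\]
The sets $\tilde Q_\sigma$ are uniformly Lipschitz, so \eqref{interp} gives on $\tilde Q_\sigma$
\begin{equation}\label{exps}
|\tilde\phi|_\ell\le CX(\sigma)^{\frac{\ell-\beta}{3+\alpha-\beta}}\quad(\beta\le\ell\le3+\alpha),\qquad
|\tilde v|_\ell\le CX(\sigma)^{\frac\ell{2+\alpha}}\quad(0\le\ell\le2+\alpha).
\end{equation}
By \eqref{nonlin} and \eqref{interp},
\[
|g|_{1+\alpha}+|F|_\alpha\le C\bigl(1+|\tilde\phi|_1\bigr)\bigl(|\tilde\phi|_{2+\alpha}+|\tilde v|_{1+\alpha}\bigr)+C|\tilde\phi|_{1+\alpha}|\tilde v|_1 .
\]
By \eqref{exps}, the three quadratic terms are bounded by powers of $X(\sigma)$ with exponents at most
\[
\frac{3+\alpha-2\beta}{3+\alpha-\beta},\qquad
\frac1{3+\alpha}+\frac{1+\alpha}{2+\alpha},\qquad
\frac{1+\alpha}{3+\alpha}+\frac1{2+\alpha}.
\]
Each of these is less than one. Hence, for some $\vartheta<1$,
\begin{equation}\label{sublin}
|g|_{1+\alpha}+|F|_\alpha+|\tilde\phi|_{2+\alpha}+|\tilde v|_{1+\alpha}\le CX(\sigma)^\vartheta\qquad\text{on }\tilde Q_\sigma .
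\end{equation}

For $\sigma<\sigma'$, let $\chi$ be a standard cutoff that equals one on $\tilde Q_\sigma$ and, for $s\le0$, is supported in $\tilde Q_{\sigma'}$. Since $\tilde\phi=0$ on the wall, $(\chi\tilde\phi,\chi\tilde v)$ satisfies the boundary conditions of \eqref{lin}, with zero initial data. We apply \eqref{sch} to this pair in the original variables and then rescale. The top-order seminorms on the left acquire the factor $r^{-3-\alpha}$, and the norms on the right acquire at most this factor. The lower-order terms on the left are recovered by interpolation. So the resulting constant does not depend on $r$. The commutators with $\chi$ involve at most first derivatives of $\tilde\phi$ and $\tilde v$, and only $\tilde v$ itself in the first equation. By \eqref{sublin} and Young's inequality, for some fixed $m$ and $m'$,
\[
X(\sigma)\le C(\sigma'-\sigma)^{-m}X(\sigma')^\vartheta\le\frac12X(\sigma')+C(\sigma'-\sigma)^{-m'} .
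\]
Lemma~\ref{iter} finishes the proof.
\thatsall

\section{Proof of Theorem~\ref{main}}

Recall that $T^*\le\infty$ if $N=2$, and that we assume $T^*<\infty$ if $N=3$. The main point is that
\begin{equation}\label{vbound}
\sup_{\overline\Omega\times[0,T^*)}|v|<\infty .
\end{equation}
We prove this in Steps 1--3, and deduce the theorem in Steps 4--5.

\medskip\noindent{\bf Step 1. Rescaling at the wall.}
Suppose that \eqref{vbound} fails. Then $A_j=\max_{\Omega_{T_j}}|v|\to\infty$ for some $T_j\uparrow T^*$. By Proposition~\ref{wall}, for large $j$ there are $x_j\in\partial\Omega$ and $t_j\le T_j$ with $|v(x_j,t_j)|\ge A_j/2$. In particular, $t_j\to T^*$. Put $r_j=1/A_j$ and, for $-t_j/r_j^2\le s\le0$,
\[
\rho^j(y,s)=\rho(x_j+r_jy,t_j+r_j^2s),\qquad
(u^j,v^j)(y,s)=r_j\,(u,v)(x_j+r_jy,t_j+r_j^2s).
\]
After an orthogonal change of coordinates, the inner normal at $y=0$ is $\mathbf e_N$, and the dilated domains $\Omega^j$ converge to $\R^N_+=\{y_N>0\}$. If $N=2$, convergence up to the boundary is understood after flattening $\partial\Omega^j$ by maps that tend to the identity in $C^\infty_{loc}$. The pair $(\rho^j,u^j)$ solves \eqref{qns}, \eqref{bc} with pressure $r_j^2P$, and
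\[
|v^j|\le1,\qquad|v^j(0,0)|\ge\frac12 .
\]

Fix $\ell\ge1$. If $N=2$, the quantities involving $u$ and $w$ in \eqref{en} are scale invariant, and the dissipation is integrable on $(0,T^*)$. Thus
\begin{equation}\label{resc2}
\sup_s\int_{\Omega^j}\bigl|\nabla\sqrt{\rho^j}\bigr|^2dy\le C,\qquad
\int_{-\ell}^0\int_{\Omega^j}\rho^j|D(u^j)|^2\,dyds\to0 .
\end{equation}
If $N=3$, we cover $B'_{\ell r_j}$ by $C\ell^2$ disks of radius $r_j$ and use \eqref{subcrit} with $\varepsilon=\frac12$. This gives
\begin{equation}\label{resc3}
\sup_s\int_{\Omega^j\cap B_\ell}\Bigl(\rho^j|v^j|^2+\bigl|\partial_3\sqrt{\rho^j}\bigr|^2\Bigr)dy\le C\ell^2A_j\cdot A_j^{-3/2}\to0 .
\end{equation}

In both cases $\partial_N\sqrt{\rho^j}$ is bounded in $L^2_{loc}$, uniformly in $s$, and $\rho^j=1$ on the boundary. Integrating in $y_N$, we see that $\rho^j$ is bounded in $L^1_{loc}$, uniformly in $s$. By Lemma~\ref{moser}, the functions $\rho^j$ are locally bounded and locally equicontinuous. Along a subsequence,
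\[
\rho^j\to\rho^\infty\quad\text{locally uniformly on }\overline{\R^N_+}\times(-\infty,0],\qquad\rho^\infty=1\quad\text{on }\{y_N=0\}.
\]
Let $\mathcal O=\{\rho^\infty>0\}$. This set is relatively open and contains $\{y_N=0\}$. Near each of its points, Proposition~\ref{reg} applies with a radius that is a small fixed multiple of $r_j$. Passing to a further subsequence, we find that $(\rho^j,u^j,v^j)$ converges locally uniformly on $\mathcal O$, together with all derivatives that appear in \eqref{qns}. The limit solves \eqref{qns} without pressure on $\mathcal O$, and
\begin{equation}\label{limit}
u^\infty=0\ \text{ on }\{y_N=0\},\qquad|v^\infty|\le1,\qquad|v^\infty(0,0)|\ge\frac12 .
\end{equation}

\medskip\noindent{\bf Step 2. The case $N=3$.}
By \eqref{resc3}, $v^\infty=0$ on $\mathcal O$. This contradicts \eqref{limit}.

\medskip\noindent{\bf Step 3. The case $N=2$.}
By \eqref{resc2}, $D(u^\infty)=0$ on $\mathcal O$. Fix $s\le0$, and let $\mathcal O_s$ be the connected component of $\{y\in\overline{\R^2_+}:\rho^\infty(y,s)>0\}$ that contains the line $y_2=0$. On $\mathcal O_s$, the field $u^\infty(\cdot,s)$ is an infinitesimal rigid motion. It vanishes on a line, so it is zero. Hence
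\[
|\nabla\log\rho^\infty|=|v^\infty|\le1\qquad\text{on }\mathcal O_s .
\]
Along a vertical ray from the boundary, we thus have $\rho^\infty\ge e^{-y_2}$ for as long as the ray stays in $\mathcal O_s$. The ray can therefore never leave $\mathcal O_s$, and $\mathcal O_s=\overline{\R^2_+}$.

We have shown that $\rho^\infty>0$ and $u^\infty=0$ everywhere. Since
\begin{equation}\label{bohm}
\dv(\rho\nabla^2\log\rho)=2\rho\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho},
\end{equation}
the momentum equation and \eqref{resc2} show that $f=\sqrt{\rho^\infty(\cdot,0)}$ satisfies
\[
\Delta f=\mu f\ \text{ in }\R^2_+,\qquad f=1\ \text{ on }\{y_2=0\},\qquad\nabla f\in L^2(\R^2_+),
\]
for some constant $\mu$. By Poincar\'e's inequality, $f-1\in L^2(\R\times(0,1))$. The translates $f(y_1+m,y_2)$ therefore tend to $1$ in $L^2((0,1)^2)$ as $m\to\infty$. Passing to the limit in the equation gives $\mu=0$. The odd extension of $f-1$ is then harmonic in $\R^2$ with square-integrable gradient, so $f\equiv1$. Thus $v^\infty(\cdot,0)=0$, which contradicts \eqref{limit}. This proves \eqref{vbound}.

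\medskip\noindent{\bf Step 4. Continuation.}
By \eqref{vbound}, a single number $A\ge A_0$ satisfies \eqref{defA} for all $T<T^*$. Propositions~\ref{upper} and~\ref{lower} give
\begin{equation}\label{rhob}
C^{-1}\le\rho\le C\qquad\text{on }\overline\Omega\times[0,T^*).
\end{equation}
We apply Proposition~\ref{reg} with one fixed small radius, and Lemma~\ref{local} near $t=0$. For every compact interval $I\subset[0,T^*)$ of length at most one, this gives
\begin{equation}\label{unif}
|\rho|_{3+\alpha,\overline\Omega\times I}+|u|_{2+\alpha,\overline\Omega\times I}\le C,
\end{equation}
with $C$ independent of $I$. If $T^*<\infty$, the solution extends to $t=T^*$ in the class \eqref{class}, and its value there satisfies \eqref{comp}. Lemma~\ref{local} continues it beyond $T^*$, contrary to maximality. Hence $T^*=\infty$ in both cases. Uniqueness is part of Lemma~\ref{local}.

\medskip\noindent{\bf Step 5. Large-time behavior for $N=2$.}
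In 2D the bounds \eqref{rhob} and \eqref{unif} hold with $T^*=\infty$. Given $t_j\to\infty$, a subsequence of $(\rho,u)(\cdot,t_j+\cdot)$ therefore converges on $\Omega_1$ in the norms of \eqref{unif}, with $\alpha$ replaced by $\alpha/2$. By \eqref{en}, the limit is a solution with $D(u)=0$. Its velocity vanishes on the wall, hence everywhere, and its density $\rho_s>0$ is independent of time. By \eqref{bohm},
\[
-2\frac{\Delta\sqrt{\rho_s}}{\sqrt{\rho_s}}+H'(\rho_s)=\text{const},\qquad
\rho_s|_{\partial\Omega}=1,\qquad\int_\Omega\rho_s\,dx=\int_\Omega\rho_0\,dx .
\]
This says that $\rho_s$ is a critical point of the strictly convex functional
\[
\rho\mapsto\int_\Omega\Bigl(\frac{|\nabla\rho|^2}{2\rho}+H(\rho)\Bigr)dx
\]
on the convex set of positive $C^1(\overline\Omega)$ functions with these boundary values and this mass. There is at most one such point. The limit thus does not depend on the sequence, and \eqref{conv} follows. The proof of Theorem~\ref{main} is complete.
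\thatsall

\end{document}
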